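# A Short Proof of FPT Compilation beyond CNF

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Colnet, Szeider and Zhang showed that conjunctions of slim constraints, such as clauses and parity constraints, can be compiled into structured d-DNNF in time singly exponential in their incidence treewidth. Their proof builds a CNF encoding of the system, bounds the treewidth of that encoding, and calls a compiler for CNF. We give a short proof that needs none of these steps. We treat every variable as an equality constraint on its occurrences and build the circuit with a single bottom-up rule. The only result used without proof is an approximation algorithm for treewidth. For constraints with OBDDs of width $w$ and systems of incidence treewidth $k$, the argument also lowers the exponential factor from $2^{O(w^3k)}$ to $w^{O(k)}$.

## 1 Introduction

Knowledge compilation translates Boolean functions into representations on which hard queries become easy. A standard target is the language d-DNNF of circuits in deterministic decomposable negation normal form, whose models can be counted in one pass. Bova, Capelli, Mengel and Slivovsky [BCMS15] showed that compiling a CNF formula into d-DNNF is fixed-parameter tractable (FPT) in its incidence treewidth. For arbitrary constraints, satisfiability is already W[1]-hard under this parameter [SS10]. De Colnet, Szeider and Zhang found a large family of constraints for which FPT compilation remains possible.

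**Theorem 1** ([dCSZ24, Theorem 1]). *Fix an integer $w$ and a class $\mathcal C$ of constraints. Suppose that, for all $c\in\mathcal C$ and $Y\subseteq \mathrm{var}(c)$, the assignments to $Y$ yield at most $w$ distinct subfunctions of $c$. Then a system $F$ of constraints from $\mathcal C$ with incidence treewidth $k$ can be compiled into d-DNNF in time $2^{O(k)}\,\mathrm{poly}(|F|+|\mathrm{var}(F)|)$.*

As in [dCSZ24], the statement presupposes that a single constraint can be compiled efficiently (Assumption 1 below). That paper derives it from a stronger version, which allows constraints described by nondeterministic circuits, produces a structured circuit, and makes the dependence on the width explicit. The stronger version is Theorem 2 below, and we prove both.

The original proof extracts a vtree for each constraint from a modified nice tree decomposition, compiles the constraint along that vtree, and takes the Tseitin encoding of the result. It then constructs and merges tree decompositions of these encodings, applies the compiler of [BCMS15], and forgets the Tseitin variables [dCSZ24, Lemmas 8–11].

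Our proof places one Boolean variable on each *edge* of the incidence graph and one constraint on each *vertex*. A tree decomposition then gives a vtree in which every cut splits only $O(k)$ constraints. The states of these constraints, together with one bit, determine the subfunction left after the cut. The circuit is obtained by forming products of sets of assignments and merging those that are in the same state. There is no new graph whose treewidth must be bounded, and the theorem for CNF comes out as a special case.

The ingredients have been used before. Turning variables into equality constraints goes back to Forney's normal realizations [For01]. Dudek, Dueñas-Osorio and Vardi [DDV19] and Dudek and Vardi [DV20] combine this device with graph decompositions to count models by tensor contraction. Grouping assignments by their subfunction along a vtree is due to Bova and Szeider [BS17]. It also underlies the tree decision diagrams of Capelli et al. [CCM+26], whose bottom-up compiler for CNF formulas and circuits of bounded treewidth is the closest to ours. That forgetting uniquely determined variables preserves determinism is known (see [KE23]) and is also used in [dCSZ24]. Our contribution is to combine these ideas into a direct proof of the full theorem.

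Section 3 isolates the one property of slim constraints that we need. Section 4 contains the compilation algorithm.

## 2 Preliminaries

A *constraint* is a Boolean function, and a *system* $F$ is a conjunction of $|F|$ constraints. For assignments $\alpha,\beta$ to disjoint sets of variables, $\alpha\beta$ is their union. For sets $A,B$ of such assignments, $A\times B=\{\alpha\beta : \alpha\in A,\ \beta\in B\}$. If $\alpha$ assigns $Y\subseteq\mathrm{var}(f)$, the *subfunction* $f|\alpha$ is the function $\gamma\mapsto f(\alpha\gamma)$ over $\mathrm{var}(f)\setminus Y$. As in [dCSZ24], constraints have descriptions of polynomial length.

### 2.1 Treewidth

A *tree decomposition* of a graph $G$ is a tree with a bag $b(t)\subseteq V(G)$ at each node $t$. Every edge of $G$ must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. The *treewidth* of $G$ is the least $k$ for which there is a tree decomposition with bags of size at most $k+1$. Korhonen's algorithm [Kor21] takes an $n$-vertex graph of treewidth $k$ and finds a tree decomposition with bags of size at most $2k+2$ in time $2^{O(k)}n$.

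The *incidence graph* $G_F$ has the variables and constraints of $F$ as vertices, with an edge $\{x,c\}$ whenever $x\in\mathrm{var}(c)$. Its treewidth is denoted by $\mathrm{tw}_i(F)$.

### 2.2 SDNNF Circuits

A *vtree* over $X$ is a rooted tree whose internal nodes have two children and whose leaves are the elements of $X$. We write $\mathrm{var}(t)$ for the set of leaves in the subtree of $t$.

An *SDNNF circuit* [PD08] has literals as inputs and binary $\land$- and $\lor$-gates. It comes with a vtree over its variables and a map from gates to vtree nodes such that:

- a gate at $t$ has only variables of $\mathrm{var}(t)$ below it;
- both inputs of an $\lor$-gate at $t$ are at $t$;
- an $\land$-gate at $t$ has one input in the subtree of each child of $t$.

The circuit is *complete* if every gate at $t$ has all of $\mathrm{var}(t)$ below it. Its *width* is the largest number of gates at one node. It is a *d-SDNNF circuit*, and in particular a d-DNNF circuit, if no assignment satisfies both inputs of an $\lor$-gate. By convention, the constant circuits $0$ and $1$ are complete d-SDNNF circuits for every vtree.

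## 3 Slim Functions and State Maps

### 3.1 Slim Functions

The following definition and assumption are those of [dCSZ24].

**Definition 1.** A constraint $c$ is *$w$-slim for complete SDNNFs* if every vtree over $\mathrm{var}(c)$ structures some complete SDNNF circuit for $c$ of width at most $w$.

**Assumption 1.** Given a constraint of the system and a vtree over its variables, a complete SDNNF circuit of minimum width for that constraint and vtree can be computed in polynomial time.

Theorem 1 also needs an assumption of this kind. Functions with at most one model meet its hypothesis with $w=2$. If they could be given as arbitrary circuits, compiling a single constraint would solve unambiguous satisfiability and imply $\mathrm{NP}=\mathrm{RP}$ [VV86].

We can now state the main result in full.

**Theorem 2** ([dCSZ24, Theorem 4]). *Under Assumption 1, a system $F$ whose constraints are $w$-slim for complete SDNNFs can be compiled into d-SDNNF in time $2^{O(w\cdot \mathrm{tw}_i(F))}\,\mathrm{poly}(|F|+|\mathrm{var}(F)|+w)$.*

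### 3.2 State Maps

**Definition 2.** Let $f$ be a Boolean function and $Y\subseteq\mathrm{var}(f)$. An *$N$-state map* for $(f,Y)$ is a function $\sigma$ on $\{0,1\}^Y$ that takes at most $N$ values and satisfies
$$\sigma(\alpha)=\sigma(\beta)\ \Longrightarrow\ f|\alpha=f|\beta .$$
When $Y=\mathrm{var}(f)$, we require $\sigma=f$.

State maps for different sets $Y$ need not be related in any way. We may therefore choose a convenient vtree for each $Y$ separately. The next lemma reads a rectangle cover off the root of that vtree, as in [PD10], and applies one step of the subset construction, as in [CM18].

**Lemma 1.** *Let $c$ be $w$-slim for complete SDNNFs and let $Y\subseteq\mathrm{var}(c)$. Under Assumption 1, a $2^w$-state map for $(c,Y)$ can be evaluated in polynomial time.*

*Proof.* If $Y=\mathrm{var}(c)$, compile $c$ along any vtree and evaluate the circuit. The case $Y=\emptyset$ is trivial. Otherwise, fix a vtree whose root has children with variable sets $Y$ and $Z=\mathrm{var}(c)\setminus Y$, and compile $c$ along it. If the circuit is a constant, one state suffices. If not, its output is at the root, and descending from the output through $\lor$-gates leads to $r\le w$ distinct $\land$-gates at the root. Hence
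$$c=\bigvee_{i=1}^{r} p_i(Y)\land q_i(Z)$$
for subcircuits $p_i$ and $q_i$. Put $\sigma(\alpha)=\{i : p_i(\alpha)=1\}$. This takes at most $2^w$ values, and it determines $c|\alpha=\bigvee_{i\in\sigma(\alpha)}q_i$. ∎

## 4 FPT Compilation of Systems with Few States

Theorems 1 and 2 will follow from the next statement.

**Theorem 3.** *Let $W\ge3$. Suppose that $W$-state maps for the pairs $(c,Y)$, with $c\in F$ and $Y\subseteq\mathrm{var}(c)$, can be evaluated in polynomial time given $c$ and $Y$. Then $F$ can be compiled into d-SDNNF in time $W^{O(\mathrm{tw}_i(F))}$ times a polynomial in the input length.*

We first turn state maps along a vtree into a circuit. We then find a suitable vtree and state maps for $F$.

### 4.1 From State Maps to Circuits

**Lemma 2.** *Let $f$ be a Boolean function over $U$, let $\tau$ be a vtree over $U$, and let $N\ge 2$. For every node $t$, let $\sigma_t$ be an $N$-state map for $(f,\mathrm{var}(t))$. Let $X\subseteq U$ be a nonempty set on which any two distinct models of $f$ differ.*

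*Then a complete d-SDNNF circuit of size $O(N^2|U|)$ for $\exists (U\setminus X).f$ can be constructed in time polynomial in $N$, $|U|$ and the cost of evaluating a state map. If $X=U$, the circuit is structured by $\tau$ and has width at most $2N^2$.*

*Proof.* Call a nonempty set of assignments to $\mathrm{var}(t)$ *uniform* if all its members give the same subfunction of $f$. Working upwards in $\tau$, we partition $\{0,1\}^{\mathrm{var}(t)}$ into at most $N$ uniform sets, the *blocks* of $t$. The algorithm stores just one member of each block.

*The blocks.* The *pieces* of a leaf are its two singleton sets of assignments. The pieces of a node with children $t_1,t_2$ are the products $A_1\times A_2$, where $A_i$ is a block of $t_i$. In both cases there are at most $N^2$ pieces, and they partition $\{0,1\}^{\mathrm{var}(t)}$. They are uniform, since for $\alpha_i,\beta_i\in A_i$ we have
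$$f|\alpha_1\alpha_2=f|\beta_1\alpha_2=f|\beta_1\beta_2 .$$
Evaluate $\sigma_t$ on one member of each piece; for a product, use the union of the two stored members. Merge the pieces that receive the same value. This gives at most $N$ blocks, and they are uniform by Definition 2.

At the root the state map is $f$. So either no block receives the value $1$ and we return $0$, or the models of $f$ form one block $M$.

*The circuit.* Call a block *live* if its subfunction is satisfiable. If $A_1\times A_2$ is a piece of a live block, then $A_1$ and $A_2$ are live. We give a gate at $t$ to each live block of $t$ and to each of its pieces:

- a piece of a leaf gets the corresponding literal if the leaf is in $X$, and the constant $1$ otherwise;
- a piece $A_1\times A_2$ gets the conjunction of the gates of $A_1$ and $A_2$;
- a block gets the disjunction of the gates of its pieces, as a chain of binary $\lor$-gates.

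This puts at most $2N^2$ gates at $t$, each having exactly the variables $X\cap\mathrm{var}(t)$ below it. Projection commutes with products and unions. By induction, the gate of a block or piece therefore accepts exactly its projection to $X\cap\mathrm{var}(t)$. We take the gate of $M$ as output, and it computes $\exists(U\setminus X).f$.

*Determinism.* Let $A$ be a live block. Since $A$ is uniform, there is one assignment $\gamma$ such that $\alpha\gamma$ is a model of $f$ for every $\alpha\in A$. Distinct members of $A$ must then differ on $X$. So the pieces of $A$, being disjoint, have disjoint projections.

*Structure.* If $X=U$, we are done. Otherwise, delete every node $t$ with $X\cap\mathrm{var}(t)=\emptyset$, along with its gates, which all compute $1$. Whenever a remaining node has lost a child, replace each $\land$-gate created there by its remaining input, and identify the node with its remaining child. No surviving gate changes its function, and the resulting vtree over $X$ structures the circuit. ∎

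### 4.2 A Vtree on the Edges

It is tempting to apply Lemma 2 to $F$ itself, but small bags do not bound the number of subfunctions. Consider variables $z=(z_1,\dots,z_k)$ and the clauses $y_a\lor(z\neq a)$ for $a\in\{0,1\}^k$. There is a tree decomposition with bags of size at most $k+1$ and root bag $\{z_1,\dots,z_k\}$. Yet assigning the variables $y_a$, which occur only below this bag, produces all $2^{2^k}$ functions of $z$. We avoid this by working with the edges of $G_F$.

For a vertex $v$ of a graph, let $E_v$ be the set of edges containing $v$. A node $t$ of a vtree over the edges *splits* $v$ if $\mathrm{var}(t)$ contains some but not all of $E_v$. The next lemma is the standard bound of branchwidth by treewidth [RS91].

**Lemma 3.** *Let $G$ be a graph with at least one edge. From a tree decomposition of $G$ with bags of size at most $K$, one can compute in polynomial time a vtree over $E(G)$ in which every node splits at most $K$ vertices.*

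*Proof.* Root the decomposition. For each edge $e$, attach a new leaf with label $e$ and bag $e$ to a node whose bag contains $e$. Replace each node with more than two children by a binary tree of nodes with the same bag. The result is still a tree decomposition.

Suppose one edge of $E_v$ labels a leaf inside the subtree of $t$ and another labels a leaf outside it. The path between these leaves passes through $t$, so $v\in b(t)$. Thus $t$ splits at most $K$ vertices.

Finally, delete the subtrees that have no label and contract the nodes with a single child. This does not change the set of labels below any remaining node. ∎

### 4.3 Proofs of the Theorems

*Proof of Theorem 3.* Constraints without variables are constants and can be dealt with first. So assume that $F$ is nonempty and that each constraint has a variable. Then $k=\mathrm{tw}_i(F)\ge1$.

Regard each edge $\{x,c\}$ of $G_F$ as a Boolean variable $x_c$, a *copy* of $x$, and let $U$ be the set of all copies. Give each vertex $v$ of $G_F$ a constraint $f_v$ over $E_v$:

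- for a constraint $c$, let $f_c$ be $c$ with each variable $x$ renamed to $x_c$;
- for a variable $x$, let $f_x$ say that all copies of $x$ are equal.

Let $f=\bigwedge_v f_v$. Identify each variable of $X=\mathrm{var}(F)$ with one of its copies, so that $X\subseteq U$. The models of $f$ are the models of $F$ with each value repeated on all copies. Hence distinct models of $f$ differ on $X$, and $\exists(U\setminus X).f=F$.

Every $f_v$ has $W$-state maps that can be evaluated in polynomial time. For $f_c$ this is the hypothesis. For $f_x$, the subfunction depends only on whether the assigned copies are all $0$, all $1$, or mixed, and $W\geq 3$.

Use Korhonen's algorithm and Lemma 3 to obtain a vtree over $U$ whose nodes split at most $K=2k+2$ vertices each. Let $t$ be a node, let $\alpha$ be an assignment to $\mathrm{var}(t)$, and let $\alpha_v$ be its restriction to $E_v\cap\mathrm{var}(t)$. Then
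$$
f|\alpha\;=\;\bigwedge_{v:\ E_v\subseteq \mathrm{var}(t)} f_v(\alpha_v)\;\land\bigwedge_{v\text{ split by }t} f_v|\alpha_v\;\land\bigwedge_{v:\ E_v\cap \mathrm{var}(t)=\emptyset} f_v .
$$
The first conjunction is a single bit, and the third does not depend on $\alpha$. Let $\sigma_t(\alpha)$ consist of this bit and, for each vertex $v$ split by $t$, the state of $\alpha_v$ for $f_v$. Then $\sigma_t(\alpha)$ determines $f|\alpha$, takes at most $N=2W^K$ values, and can be evaluated in polynomial time. At the root it is just the bit $f(\alpha)$.

Lemma 2 now gives a d-SDNNF circuit for $F$. Since $N=W^{O(k)}$, the running time is as claimed. ∎

*Proof of Theorem 2.* We may assume $w\ge2$. By Lemma 1, Theorem 3 applies with $W=2^w$. ∎

*Proof of Theorem 1.* We may assume $w\ge 2$. For $c\in\mathcal C$ and $Y\subseteq\mathrm{var}(c)$, the map $\alpha\mapsto c|\alpha$ is a $w$-state map. Lemma 2 with $X=U=\mathrm{var}(c)$ shows that $c$ is $2w^2$-slim for complete SDNNFs. Only the existence of the circuits is used here, so the cost of evaluating these maps does not matter. Theorem 2 then gives the running time $2^{O(w^2k)}\,\mathrm{poly}(|F|+|\mathrm{var}(F)|)$. ∎

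Theorem 3 gives more when the constraints come with ordered binary decision diagrams (OBDDs). Recall that a complete OBDD of width $w$ tests all variables in a fixed order on every path, with at most $w$ nodes per variable.

**Corollary 1.** *Let $w\ge2$. Suppose that, for each constraint of $F$ and each order of its variables, a complete OBDD of width at most $w$ can be computed in polynomial time. Then $F$ can be compiled into d-SDNNF in time $w^{O(\mathrm{tw}_i(F))}$ times a polynomial in the input length.*

*Proof.* Given $c$ and $Y$, fix an order in which $Y$ comes first. The node of the OBDD reached by an assignment to $Y$ defines a $w$-state map. Apply Theorem 3 with $W=\max(w,3)$. ∎

For such constraints, Lemma 1 and Theorem 4 of [dCSZ24] give the factor $2^{O(w^3\,\mathrm{tw}_i(F))}$. Clauses satisfy the hypothesis of Corollary 1 with $w=2$, so the corollary also contains the incidence treewidth bound of [BCMS15].

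## 5 Conclusion

We have reproved the compilation theorem of de Colnet, Szeider and Zhang with the same hypotheses, target language and running time. Once variables are treated as equality constraints, a small bag directly bounds the number of states at a cut, and one merging rule builds the circuit. Slimness is used only to supply a state map for one constraint at one cut. The lower bounds and the specialized counting algorithms of [dCSZ24] are separate results, which we have not revisited.
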